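\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\hat\delta}
\newcommand{\Hext}{\mathcal H_{\mathrm{ext}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\zz}{\mathbf z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title[Exact degree thresholds for perfect matchings]{A short proof of the exact minimum degree threshold for perfect matchings in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Treglown and Zhao determined the minimum $\ell$-degree that forces a perfect matching in a large $k$-uniform hypergraph when $k/2\le \ell\le k-1$, first for $k$ divisible by $4$ and then for all $k\ge3$. We give a short, self-contained proof for all $k\ge 3$. It rests on an absorbing lemma that remains valid for hypergraphs close to the extremal ones, so no separate construction of a matching is needed in the extremal case.
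\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a $k$-uniform hypergraph on $n$ vertices. A \emph{matching} in $H$ is a set of pairwise disjoint edges, and it is \emph{perfect} if every vertex lies in one of them. For $1\le\ell\le k-1$, the \emph{minimum $\ell$-degree} $\delta_\ell(H)$ is the largest $d$ such that every set of $\ell$ vertices lies in at least $d$ edges. We are interested in how large $\delta_\ell(H)$ must be to force a perfect matching, when $n$ is a large multiple of $k$.

R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs} found the exact answer for $\ell=k-1$, and Pikhurko~\cite{pik} found the asymptotic answer for all $\ell\ge k/2$. Treglown and Zhao made Pikhurko's result exact, in~\cite{tz1} when $4$ divides $k$ and in~\cite{tz2} in general. The case $(k,\ell)=(4,2)$ is due independently to Czygrinow and Kamat~\cite{czy}. A solution for every $\ell$ appears in a recent preprint of Han, Lu, Wang and Yuan~\cite{hlwy}; in the range considered here it relies on a third paper of Treglown and Zhao~\cite{tz3}.

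The extremal hypergraphs come from parity. Suppose that $k$ divides $n$. Partition a set of $n$ vertices into non-empty sets $A,B$, and let $c\in\{0,1\}$ satisfy
\[
|A|\not\equiv cn/k \pmod 2 .
\]
Take as edges all $k$-sets $e$ with $|e\cap A|\equiv c\pmod 2$. There is no perfect matching, since summing $|e\cap A|$ over its $n/k$ edges would give $|A|\equiv cn/k$. Following~\cite{tz1}, we write $\Hext(n,k)$ for the family of all these hypergraphs, and $\delta(n,k,\ell)$ for the largest value of $\delta_\ell$ on $\Hext(n,k)$.

\begin{thm}[Treglown and Zhao~\cite{tz1,tz2}]\label{mainthm}
Let $k\ge3$ and $k/2\le\ell\le k-1$, and let $n$ be a sufficiently large multiple of $k$. Every $k$-uniform hypergraph $H$ on $n$ vertices with
\[
\delta_\ell(H)>\delta(n,k,\ell)
\]
has a perfect matching.
\end{thm}

The main theorem of~\cite{tz1} is the case $k=4r$. Our purpose is to give a short proof of Theorem~\ref{mainthm}, which we obtain in the following stronger form.

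\begin{thm}\label{strthm}
Let $k\ge3$, $k/2\le\ell\le k-1$ and $\eps:=(100k)^{-k}$, and let $n$ be a sufficiently large multiple of $k$. Every $k$-uniform hypergraph $H$ on $n$ vertices with
\[
\delta_\ell(H)\ge\frac{1-\eps}{2}\binom{n-\ell}{k-\ell}
\]
has a perfect matching or is a spanning subhypergraph of a member of $\Hext(n,k)$.
\end{thm}

Statements of this kind are known: see \cite[Theorem 4.2]{tz1} and, for $k=3$, the stronger \cite[Theorem 1.5]{kkm}. The contribution here is the proof.

The proofs in~\cite{tz1,tz2,tz3} all treat an extremal and a non-extremal case. For the non-extremal case, \cite{tz1} uses the hypergraph removal lemma and a stability theorem for the expanded triangle. The simplest earlier treatment we know of is in~\cite{tz3}. It uses instead an absorbing lemma of Lo and Markstr\"om~\cite{lo}, a consequence of the Kruskal--Katona theorem, and an induction over the types of edges. All three papers quote a theorem on almost perfect matchings. All three also depend on \cite[Section 4]{tz1} for the extremal case, where the matching is built in six steps, with cases according to the type of extremal hypergraph and several residues.

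We quote no results, and we build the matching in the same way for every $H$. Whether or not $H$ is nearly extremal, we find a set $A$ and a parity $c$ such that \emph{every} $k$-set $Q$ with $|Q\cap A|\equiv c\pmod 2$ can be absorbed. In particular there are no exceptional vertices to deal with. An almost perfect matching leaves a bounded set of vertices uncovered. One edge corrects the parity of this set if necessary, and we then cut the set into $k$-sets of parity $c$ and absorb them. The structural work in finding $A$ reduces to one observation: a symmetric function that hardly depends on its first variable is almost constant.

Several ideas come from earlier work. The absorbing method is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs2,rrs}. Our absorbers have the shape used by H\`an, Person and Schacht~\cite{hps} and by Lo and Markstr\"om~\cite{lo}. The two cases in Section~\ref{sec:abs} are essentially those of~\cite{tz3}, where a form of \eqref{eq:parity} is proved by a longer argument, and a parity-correcting edge is used in~\cite{tz1}. Absorbing only the sets of suitable types, after adjusting the uncovered set, is the idea of Han's lattice-based absorbing method~\cite{han}, which builds on work of Keevash, Knox and Mycroft~\cite{kkm} and was developed by Han and Treglown~\cite{ht}. Finally, Lemma~\ref{lem:almost} is a variant of a result of Markstr\"om and Ruci\'nski~\cite{mark}. As in~\cite{hps,mark}, it is proved by examining a few edges of a maximum matching at a time.

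\section{Notation and preliminaries}

\subsection{Definitions and notation}
Throughout, $k$, $\ell$ and $\eps=(100k)^{-k}$ are fixed as in Theorem~\ref{strthm}, and $H$ is a $k$-uniform hypergraph on a set $V$ of $n$ vertices. We always assume that $n$ is sufficiently large in terms of $k$, and asymptotic notation refers to $n\to\infty$. We write $Y+v$ for $Y\cup\{v\}$.

Set $\hd_j(H):=\delta_j(H)/\binom{n-j}{k-j}$. The proportion of edges among the $k$-sets containing a $j$-set $S$ is the average of the corresponding proportions for the $(j+1)$-sets containing $S$. Hence
\begin{equation}\label{eq:mono}
\hd_1(H)\ge\hd_2(H)\ge\dots\ge\hd_{k-1}(H).
\end{equation}

\subsection{Absorbing tuples}
We work with tuples of vertices in which repetitions are allowed, and denote concatenation by juxtaposition. Random vertices and tuples are chosen uniformly and independently. A $k$-tuple \emph{is an edge} if its entries are distinct and form an edge of $H$. A tuple is \emph{matchable} if it can be reordered into a concatenation of edges. Thus a tuple with distinct entries is matchable exactly when its entries span a perfect matching. A tuple $X$ \emph{absorbs} a $k$-set $Q$ if both $X$ and $QX$ are matchable, where $Q$ is listed in any order.

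\section{Proof of Theorem~\ref{mainthm}}

We need two lemmas, which are proved in Sections~\ref{sec:almost} and~\ref{sec:abs}.

\begin{lemma}\label{lem:almost}
If $\hd_\ell(H)\ge1/2-\eps$, then $H$ has a matching that covers all but at most $k^2/\eps$ vertices.
\end{lemma}

\begin{lemma}[Absorbing Lemma]\label{lem:abs}
Suppose that $\hd_1(H)\ge(1-\eps)/2$. Then there are a partition $A,B$ of $V$ with $|A|,|B|\ge n/3$, a number $c\in\{0,1\}$ and a length $p\in\{k^2,2k^2\}$ with the following property. For each $k$-set $Q$ with $|Q\cap A|\equiv c\pmod2$, a random $p$-tuple absorbs $Q$ with probability at least $\eps^{2k}/3$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{strthm}]
By \eqref{eq:mono} we may take $A,B,c,p$ from Lemma~\ref{lem:abs}. For a set $Y\subseteq V$ whose size is divisible by $k$, put
\[
\pi(Y):=\bigl(|Y\cap A|-c|Y|/k\bigr)\bmod 2 .
\]
This is additive modulo $2$ over disjoint unions, and Lemma~\ref{lem:abs} applies to the $k$-sets $Q$ with $\pi(Q)=0$.

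Let $e_0$ be an edge with $\pi(e_0)=1$ if there is one, and let $e_0:=\emptyset$ otherwise. If $e_0=\emptyset$ and $\pi(V)=1$, then $H$ is contained in the member of $\Hext(n,k)$ given by $A,B,c$, and we are done. So we may assume that
\begin{equation}\label{eq:e0}
\text{either $\pi(e_0)=1$, or $\pi$ vanishes on $V$ and on every edge.}
\end{equation}

\smallskip\noindent\textbf{Step 1: Setting vertices aside.}
Let $D:=k^2/\eps+k$. Choose any set $R\subseteq V\setminus e_0$ with $|R|=kD$ and $|R\cap A|=(c+1)D$.

Next choose $2D$ batches, each of $\lceil\log^2n\rceil$ random $p$-tuples. With probability $1-O(n^{-1}\log^4n)$, all the entries chosen are distinct and lie outside $R\cup e_0$. The probability that some batch has no tuple absorbing some $k$-set $Q$ with $\pi(Q)=0$ is at most
\[
2Dn^k(1-\eps^{2k}/3)^{\log^2n}=o(1).
\]
So we can fix a choice in which the entries are distinct and avoid $R\cup e_0$, and each batch has an absorbing tuple for each such $Q$. Discard the tuples that are not matchable, since they absorb nothing. Let $Z$ be the set of entries of the remaining tuples.

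\smallskip\noindent\textbf{Step 2: Covering almost everything.}
Deleting the $O(\log^2n)$ vertices of $e_0\cup R\cup Z$ lowers $\hd_\ell$ by at most $o(1)$. By Lemma~\ref{lem:almost}, the remaining hypergraph has a matching $M$ covering all its vertices except for a set $U$ of size at most $k^2/\eps$. Note that $k$ divides $|U|$.

If $e_0\ne\emptyset$, then either add $e_0$ to $M$ or add its vertices to $U$, whichever makes $\pi(R\cup U)=0$. If $e_0=\emptyset$, then $\pi(R\cup U)=0$ already by \eqref{eq:e0}, because the complement of $R\cup U$ is a disjoint union of edges. In both cases $V$ is now partitioned into $V(M)$, $Z$ and $W:=R\cup U$, with $|U|\le D$ and $\pi(W)=0$.

\smallskip\noindent\textbf{Step 3: Absorbing the rest.}
Let $q:=|W|/k$, so that $D\le q\le 2D$. By the choice of $R$,
\[
\bigl||W\cap A|-(c+1)q\bigr|=\bigl||U\cap A|-(c+1)|U|/k\bigr|\le|U|\le q.
\]
As $\pi(W)=0$, it follows that $|W\cap A|=cq+2b$ for an integer $b$ with $0\le b\le q$. Since $c+2\le k$, we can partition $W$ into $k$-sets $Q_1,\dots,Q_q$, of which $b$ have $c+2$ vertices in $A$ and the others have $c$. For each $i$, take a tuple in the $i$th batch that absorbs $Q_i$; its entries together with $Q_i$ span a perfect matching. The unused tuples are matchable. Hence $Z\cup W$ spans a perfect matching, and adding $M$ gives a perfect matching of $H$.
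\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Consider a member of $\Hext(n,k)$ with $c=0$ and with $|A|$ odd and within $1$ of $n/2$. In it, the vertices that complete a $(k-1)$-set $S$ to an edge form either $A\setminus S$ or $B\setminus S$, so there are at least $n/2-k$ of them. By \eqref{eq:mono}, $\delta(n,k,\ell)\ge(1/2-o(1))\binom{n-\ell}{k-\ell}$. Thus Theorem~\ref{strthm} applies to $H$. Its second alternative would give $\delta_\ell(H)\le\delta(n,k,\ell)$, so $H$ has a perfect matching.
\end{proof}

\section{The almost perfect matching}\label{sec:almost}

\begin{proof}[Proof of Lemma~\ref{lem:almost}]
Put $t:=k-\ell$ and $m:=k/\eps$. Then $t\le k/2$, and $t+2\le k$ because $k\ge3$. Suppose that a maximum matching $M$ misses more than $k^2/\eps$ vertices, and choose disjoint $\ell$-sets $L_1,\dots,L_m$ among them. Extend $M$ to a maximal family of disjoint $k$-sets (not necessarily edges) that avoid all the $L_i$. Call its members \emph{rows}.

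A \emph{transversal} is a $t$-set whose vertices lie in $t$ different rows. It is \emph{rich} if it forms an edge with at least $k$ of the sets $L_i$. Observe that
\begin{equation}\label{eq:max}
\text{for $j<k$, no union of $j$ rows contains $j+1$ disjoint rich transversals.}
\end{equation}
Otherwise we could greedily extend these transversals by distinct sets $L_i$. This would give $j+1$ disjoint edges that meet at most $j$ edges of $M$, and hence a larger matching.

All but $O(n^{t-1})$ of the $t$-sets in $V$ are transversals, so each $L_i$ forms an edge with a proportion at least $1/2-2\eps$ of the transversals. If $\rho$ is the proportion of transversals that are rich, then double counting gives $\rho m+k\ge(1/2-2\eps)m$, that is, $\rho\ge1/2-3\eps$. Any $t+1$ rows span exactly $K:=(t+1)k^t\le k^{k-1}$ transversals. By averaging, there are rows $e_0,\dots,e_t$ for which at least $(1/2-3\eps)K>(K-1)/2$ of these are rich. So at least half of them are rich.

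A \emph{split} of some rows is a partition of their union into $k$ sets, each having one vertex in each of these rows. Choose $t$ of the rows $e_0,\dots,e_t$ at random, and then a random split of them. The expected number of rich sets in the split is at least $k/2\ge t$, while by \eqref{eq:max} the number never exceeds $t$. Therefore $k=2t$, so $t\ge2$, and
\begin{equation}\label{eq:tight}
\text{every split of any $t$ of the rows $e_0,\dots,e_t$ has exactly $t$ rich sets.}
\end{equation}

In particular, $e_1,\dots,e_t$ span both a rich and a non-rich transversal. Passing from one to the other a vertex at a time, we find such a pair that differ in only one row, say $e_1$. Let $Y_1$ be their common part, and extend it to a split $Y_1,\dots,Y_k$ of $e_2,\dots,e_t$. The set
\[
P:=\{v\in e_1: Y_1+v\text{ is rich}\}
\]
is a non-empty proper subset of $e_1$. Let $a\in P$, $b\in e_1\setminus P$ and $j\neq1$. Some split of $e_1,\dots,e_t$ contains $Y_1+a$ and $Y_j+b$. By \eqref{eq:tight}, exchanging $a$ and $b$ preserves the number of rich sets, which forces $Y_j+a$ to be rich and $Y_j+b$ not to be. So for all $j$ and all $v\in e_1$, the set $Y_j+v$ is rich exactly when $v\in P$. Now \eqref{eq:tight} gives $|P|=t$.

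Finally, add the vertices of $e_0$ to $Y_1,\dots,Y_k$, one to each. By \eqref{eq:tight}, $t$ of the resulting sets are rich. In the other $t$ sets, replace the vertices of $e_0$ by the $t$ vertices of $P$. We obtain $k\ge t+2$ disjoint rich transversals in $t+1$ rows, contradicting \eqref{eq:max}.
\end{proof}

\section{The absorbing lemma}\label{sec:abs}

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
For $v\in V$, let $N(v)$ be the set of $(k-1)$-tuples $S$ such that $vS$ is an edge. Below, $z,z',z_i$ are random vertices and $S,S',S_i$ are random $(k-1)$-tuples. The degree condition gives
\begin{equation}\label{eq:deg}
\PP(S\in N(v))\ge1/2-\eps\qquad\text{for every }v\in V.
\end{equation}
In particular, a random $k$-tuple is an edge with probability at least $1/3$. Say that a $(2k-1)$-tuple $T$ \emph{links} two vertices $u,v$ (possibly equal) if both $uT$ and $vT$ are matchable.

\medskip\noindent\textbf{Case 1:} \emph{For all $u,v\in V$, a random $(2k-1)$-tuple links $u,v$ with probability at least $\eps^2$.}

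Let $Q=\{w_1,\dots,w_k\}$ be any $k$-set, and let $X=z_1T_1\dots z_kT_k$ be a random $2k^2$-tuple, where each $T_i$ has length $2k-1$. With probability at least $\eps^{2k}/3$, the tuple $z_1\dots z_k$ is an edge and each $T_i$ links $w_i,z_i$. Then $X$ absorbs $Q$, since $X$ consists of the tuples $z_iT_i$, while $QX$ consists of the tuples $w_iT_i$ and $z_1\dots z_k$. So we may take $p=2k^2$, $c=0$ and any partition with $|A|,|B|\ge n/3$.

\medskip\noindent\textbf{Case 2:} \emph{For some $x,y\in V$, a random $(2k-1)$-tuple links $x,y$ with probability less than $\eps^2$.}

Write $\omega(u,v):=\PP(S\in N(u)\cap N(v))$. The tuple $SzS'$ links $x,y$ if $S\in N(x)\cap N(y)$ and $zS'$ is an edge. It also links them if $S\in N(x)\cap N(z)$ and $S'\in N(y)\cap N(z)$. Hence $\omega(x,y)/3<\eps^2$ and $\EE[\omega(x,z)\omega(y,z)]<\eps^2$. Using the Cauchy--Schwarz inequality for the second bound, we get
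\begin{equation}\label{eq:omega}
\omega(x,y)\le\eps\qquad\text{and}\qquad\EE\min\{\omega(x,z),\omega(y,z)\}\le\eps .
\end{equation}

Define $g\colon V^{k-1}\to\{\pm1\}$ to be $1$ exactly on $N(x)$. By \eqref{eq:deg} and \eqref{eq:omega}, $g(S)$ takes each value with probability at most $1/2+2\eps$, and $\PP(S\notin N(x)\cup N(y))\le3\eps$. For each vertex $v$, let $s(v)\in\{\pm1\}$ be the more frequent value of $g$ on $N(v)$, with ties broken arbitrarily. Then every $v\in V$ satisfies
\begin{align}
\PP\bigl(S\in N(v),\ g(S)=s(v)\bigr)&\ge1/5,\label{eq:major}\\
\PP\bigl(S\in N(v),\ g(S)\ne s(v)\bigr)&\le\min\{\omega(x,v),\,\omega(y,v)+3\eps\}.\label{eq:minor}
\end{align}

Define $f\colon V^k\to\{\pm1\}$ to be $1$ exactly on the edges. Consider the events $E_1:=\{f(zS)=1\}$ and $E_2:=\{s(z)g(S)=1\}$. We have $\PP(E_1)\ge1/2-\eps$ and $\PP(E_2)\le1/2+2\eps$, and \eqref{eq:omega} and \eqref{eq:minor} give $\PP(E_1\setminus E_2)\le4\eps$. It follows that $\PP(E_1)\le 1/2+6\eps$, so $|\EE f|\le12\eps$, and that
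\begin{equation}\label{eq:first}
\PP\bigl(f(zS)\ne s(z)g(S)\bigr)=2\PP(E_1\setminus E_2)+\PP(E_2)-\PP(E_1)\le11\eps .
\end{equation}

Extend $s$ to tuples by $s(v_1\dots v_j):=s(v_1)\cdots s(v_j)$, and let $h:=f\cdot s$, a symmetric function on $V^k$. By \eqref{eq:first}, with probability at least $1-11\eps$ the value $h(zS)$ equals $g(S)s(S)$, which does not involve $z$. Thus $\PP(h(zS)\ne h(z'S))\le22\eps$. By symmetry, resampling any one coordinate of a random $k$-tuple changes $h$ with probability at most $22\eps$. Resampling all $k$ coordinates in turn, we see that $\PP(h(\zz)\ne h(\zz'))\le22k\eps$ for independent random $k$-tuples $\zz,\zz'$. Fixing a suitable value of $\zz'$ and writing $h(\zz')=(-1)^c$ with $c\in\{0,1\}$, we obtain
\begin{equation}\label{eq:parity}
\PP\bigl(f(\zz)\ne(-1)^cs(\zz)\bigr)\le22k\eps .
\end{equation}

Let $A:=\{v\in V:s(v)=-1\}$ and $B:=V\setminus A$. By \eqref{eq:parity},
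\[
\left|\frac{|B|-|A|}{n}\right|^k=|\EE s(\zz)|\le|\EE f|+44k\eps\le48k\eps\le3^{-k},
\]
and so $|A|,|B|\ge n/3$.

It remains to count absorbing tuples. Let $Q=\{w_1,\dots,w_k\}$ satisfy $|Q\cap A|\equiv c\pmod 2$, that is, $s(w_1\dots w_k)=(-1)^c$. Let $X=z_1S_1\dots z_kS_k$ be a random $k^2$-tuple. By \eqref{eq:major} and since $|A|,|B|\ge n/3$, with probability at least $15^{-k}$ we have
\[
S_i\in N(w_i)\quad\text{and}\quad g(S_i)=s(w_i)=s(z_i)\quad\text{for all }i.
\]
By \eqref{eq:first} and \eqref{eq:parity}, with probability at least $1-33k\eps$ we have
\[
f(z_iS_i)=s(z_i)g(S_i)\ \text{ for all }i,\quad\text{and}\quad f(z_1\dots z_k)=(-1)^cs(z_1\dots z_k).
\]
When both events hold, all the tuples $w_iS_i$, $z_iS_i$ and $z_1\dots z_k$ are edges, so $X$ absorbs $Q$. This has probability at least $15^{-k}-33k\eps\ge\eps$, which proves the lemma with $p=k^2$.
\end{proof}

\end{document}
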